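\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newcommand{\K}{{\mathbb K}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\init}{\mathop{\rm in}\nolimits}
\newcommand{\lcm}{\mathop{\rm lcm}\nolimits}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\title{Non-Weierstrass semigroups in genus eighteen and in Gorenstein codimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
The pole orders of the functions on a smooth projective curve which are regular away from one point form a numerical semigroup, and the semigroups obtained in this way are called Weierstrass. Eisenbud and Schreyer recently proved that every semigroup of genus at most $12$ is Weierstrass, and found non-Weierstrass semigroups in every larger genus except $18$. We settle the remaining case, so that all semigroups of genus $g$ are Weierstrass exactly when $g \le 12$. We also prove that all symmetric semigroups with $e$ minimal generators are Weierstrass exactly when $e \le 4$. Our smallest symmetric example is $\langle 10,11,15,16,34\rangle$, of genus $20$; the construction of St\"ohr and Torres gives nothing below genus $82$. The main tool is a non-normal toric surface in ${\mathbb A}^4$, whose syzygies force a curve to carry a function with a forbidden pole order.
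\end{abstract}
\maketitle

\section{Introduction}
In his 1893 paper \cite{H} on automorphisms of Riemann surfaces, Hurwitz asked which sets of integers occur as the gaps at a point of a curve. The question is now phrased in terms of numerical semigroups, that is, submonoids $H \subseteq \N$ with finite complement.

\begin{defn}
A numerical semigroup $H$ is Weierstrass if there are a smooth irreducible projective curve $X$ and a point $p \in X$ such that $H$ is the set of pole orders at $p$ of the nonzero regular functions on $X \setminus \{p\}$.
\end{defn}

The genus of $H$ is $|\N \setminus H|$, which for a Weierstrass semigroup is the genus of $X$. Pinkham \cite{P} translates Hurwitz's question into one about graded smoothings of the monomial curve $\mathrm{Spec}\,\K[H]$, and Eisenbud--Harris \cite{EH} show that semigroups of small weight are Weierstrass. The first non-Weierstrass semigroup, of genus $16$, is due to Buchweitz \cite{B}. In \cite{ES}, Eisenbud--Schreyer prove that every semigroup of genus at most $12$ is Weierstrass. They use free resolutions to define a class of four-generated non-Weierstrass semigroups, called degree-special, which has members in each genus
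\[
13,\ 14,\ 15,\ 16,\ 17,\ 19,\ 20,\ 21,\ \ldots
\]
They check that no degree-special semigroup has genus $18$, and this genus is left undecided.

The case where $\K[H]$ is Gorenstein has received special attention. By \cite{K}, it occurs exactly when $H$ is {\em symmetric}: there is an integer $\varphi$ such that for each $n \in \Z$ exactly one of $n$ and $\varphi-n$ lies in $H$. Then $\varphi$ is the largest gap, and the genus is $(\varphi+1)/2$. Symmetric semigroups with at most four generators, so that $\K[H]$ has codimension at most three, are Weierstrass; see \cite{W} and the introduction of \cite{ES}. In the other direction, a double cover construction of St\"ohr and Torres \cite[Scholium 3.5]{T} turns a non-Weierstrass semigroup of genus $g_0$ into symmetric ones of every genus $g \ge 6g_0+4$. Buchweitz's example yields one of genus $100$ with thirteen generators \cite[Example 4.1]{S}, and by \cite{ES} the smallest genus this construction can reach is $82$.

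We answer the question for genus $18$ in Theorem~\ref{genus}, and for Gorenstein codimension four in Theorem~\ref{sym}. Both follow from a single criterion, Theorem~\ref{criterion}. Its proof builds on the idea of \cite{ES} that a complex with ranks $1,4,4,1$ can persist under deformation for degree reasons. In \cite{ES} the complex is a subcomplex of the resolution of $\K[H]$, and is used to locate a singular point on the deformed curve. We use it instead to produce a regular function. This requires no information about the resolution of $\K[H]$, and puts no restriction on the large generators of $H$.

\subsection{Preliminaries}
For background on numerical semigroups, see \cite{RG}. The field $\K$ is algebraically closed. Our proofs that semigroups are not Weierstrass hold in every characteristic; when we quote results saying that semigroups are Weierstrass, $\K={\mathbb C}$.

For positive integers $u$ and $v$, set
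\[
\Lambda(u,v)=\langle v,\ u+v,\ 2u,\ 3u\rangle=\{iu+jv \mid (i,j)\in \N^2,\ (i,j)\ne(1,0)\}.
\]
If $u,v \ge 2$ are coprime, then $\langle u,v\rangle$ is symmetric of genus $(u-1)(v-1)/2$, with largest gap $uv-u-v$, and $\Lambda(u,v)=\langle u,v\rangle\setminus\{u\}$. In general we do not assume that $u$ and $v$ are coprime.

Grade $P=\K[x,y,a,b]$ by giving $x,y,a,b$ the degrees $v,\ u+v,\ 2u,\ 3u$, and let $\m=(x,y,a,b)$. For a nonzero element $f$ of a graded free $P$-module, $\init(f)$ is its homogeneous component of highest degree, and $\deg f$ is that degree; we put $\deg 0=-\infty$. Give $U$ and $V$ the degrees $u$ and $v$, and let $J$ be the kernel of the graded map
\[
\theta: P\longrightarrow \K[U,V],\qquad (x,y,a,b)\mapsto (V,\ UV,\ U^2,\ U^3).
\]

\begin{lem}\label{res}
Let $N=\K[x,a]\oplus \K[x,a]y\oplus \K[a]b$. Then $P=J\oplus N$, the prime ideal $J$ is generated by the entries of
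\[
f=(f_1,f_2,f_3,f_4)=(y^2-x^2a,\ \ ya-xb,\ \ yb-xa^2,\ \ b^2-a^3),
\]
and $P/J$ has the graded free resolution $0\to P\xrightarrow{\,c\,}P^4\xrightarrow{\,B\,}P^4\xrightarrow{\,f\,}P$, where
\[
B=\begin{bmatrix}
a & b & 0 & 0\\
-y & -xa & b & a^2\\
-x & -y & -a & -b\\
0 & 0 & x & y
\end{bmatrix},
\qquad
c=\begin{bmatrix} b\\ -a\\ y\\ -x\end{bmatrix}.
\]
\end{lem}

\begin{proof}
Using the $f_i$ to rewrite $y^2$, $yb$, $b^2$ and $xb$ shows that $P=(f_1,\ldots,f_4)+N$. The $f_i$ lie in $J$, and $\theta$ sends the monomials of $N$ to distinct monomials. This gives the first two claims. Multiplying out shows $fB=0$ and $Bc=0$. The entries of $c$ are a regular sequence, and up to sign the coprime polynomials $xf_1$ and $bf_4$ are $3\times 3$ minors of $B$. So the complex is exact by the Buchsbaum--Eisenbud criterion \cite{BE}.
\end{proof}

\noindent Write $s_1,\ldots,s_4$ for the columns of $B$. The degrees in the resolution are
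\[
\begin{array}{c|cccc}
i & 1&2&3&4\\ \hline
\deg f_i & 2u+2v & 3u+v & 4u+v & 6u\\
\deg s_i & 4u+2v & 5u+2v & 6u+v & 7u+v
\end{array}
\qquad\mbox{and}\qquad \deg c_i+\deg s_i=7u+2v.
\]
Since $4u+v$ is the average of $6u$ and $2u+2v$, the largest degree of an $f_i$ is
\[
M(u,v)=\max\{6u,\ 2u+2v\}.
\]

\section{Genus eighteen}
The semigroups $\langle 6,9,13,16\rangle$, $\langle 8,9,12,13\rangle$ and $\langle 8,10,13,15\rangle$ of \cite{ES} are $\Lambda(3,13)$, $\Lambda(4,9)$ and $\Lambda(5,8)$. In this section we show that such a semigroup stays non-Weierstrass when any elements of size at least $M(u,v)$ are added to it.

\begin{thm}\label{criterion}
Let $u,v$ be positive integers with
\begin{equation}\label{star}
\lcm(u,v)+\min\{u,v\}\ \ge\ \max\{5u+2v,\ 7u+v\}.
\end{equation}
Let $H$ be a numerical semigroup containing $\Lambda(u,v)$. If every element of $H\setminus\Lambda(u,v)$ is at least $M(u,v)$, then $H$ is not Weierstrass.
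\end{thm}

\noindent Before giving the proof, we apply the theorem to the genus problem.

\begin{exm}\label{ex18}
For $(u,v)=(4,13)$, inequality \eqref{star} reads $56\ge 46$, and $M(4,13)=34$. Hence
\[
H=\Lambda(4,13)\cup\{35\}=\langle 8,12,13,17,35\rangle
\]
is not Weierstrass. It has the $18$ gaps
\[
1,\ 2,\ 3,\ 4,\ 5,\ 6,\ 7,\ 9,\ 10,\ 11,\ 14,\ 15,\ 18,\ 19,\ 22,\ 23,\ 27,\ 31.
\]
\end{exm}

\begin{thm}\label{genus}
Over ${\mathbb C}$, every numerical semigroup of genus $g$ is Weierstrass if and only if $g\le 12$.
\end{thm}

\begin{proof}
For $g\le 12$ this is proved in \cite{ES}. For $g \ge 13$, each semigroup below has genus $g$ and satisfies the hypotheses of Theorem~\ref{criterion}; those in the first two cases appear in \cite{ES}.
\begin{enumerate}
\item If $3\nmid g$, take $\Lambda(3,g)$.
\item If $g=15$, take $\Lambda(5,8)$.
\item If $g=3k$ with $k\ge 6$, put $v=2k+1$ and adjoin to $\Lambda(4,v)$ its largest gap $3v-4$. Since $v\ge 13$, we have $3v-4\ge 2v+8=M(4,v)$.\qedhere
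\end{enumerate}
\end{proof}

For the rest of this section, let $u,v,H$ be as in Theorem~\ref{criterion}, and suppose for a contradiction that $H$ is the Weierstrass semigroup of a point $p\in X$. Write $L=\lcm(u,v)$ and $M=M(u,v)$. Let $A$ be the ring of regular functions on $X\setminus\{p\}$, and let $\tau$ be a local parameter at $p$. Since $\Lambda(u,v)\subseteq H$, there is a $\K$-algebra map
\[
\pi:P\longrightarrow A
\]
sending each variable of degree $n$ to a function whose expansion at $p$ begins with $\tau^{-n}$. The map $\pi$ need not be onto. If $h\in P$ has degree $n$, then $\pi(h)$ has pole order at most $n$, and
\begin{equation}\label{lead}
\mbox{the coefficient of }\tau^{-n}\mbox{ in }\pi(h)\mbox{ is the value of }\theta(\init(h))\mbox{ at }U=V=1.
\end{equation}
We need two lemmas. The first lifts the resolution of Lemma~\ref{res} to the curve.

\begin{lem}\label{lift}
For a suitable choice of $\pi$, there are a row $F=(F_1,\ldots,F_4)$ of elements of $\ker\pi$, and a $4\times 4$ matrix $S$ over $P$ with columns $S_1,\ldots,S_4$, such that
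\[
\init(F_i)=f_i,\qquad \init(S_j)=s_j,\qquad FS=0,\qquad Sc=0.
\]
\end{lem}

\begin{proof}
A nonzero function in $A$ of pole order $n<M$ has $n\in\Lambda(u,v)$, so its pole order can be lowered by subtracting a scalar multiple of the image of a monomial of degree $n$. By induction, the function is $\pi(h)$ for some $h$ with $\deg h\le n$. By \eqref{lead}, the pole order of $\pi(f_i)$ is less than $\deg f_i\le M$. This gives $F_i\in\ker\pi$ with $\init(F_i)=f_i$.

Since $P=J\oplus N$, induction on the degree shows that every $h\in P$ can be written as $h=Fq+r$, with $q\in P^4$ and $r\in N$ both of degree at most $\deg h$. Here the $i$th basis vector of $P^4$ has degree $\deg f_i$. Apply this to $Fs_j=(F-f)s_j$, whose degree is less than $\deg s_j$, and put $S_j=s_j-q$. We obtain
\[
\init(S_j)=s_j,\qquad FS_j=r_j\in N\cap\ker\pi,\qquad \deg r_j<\deg s_j\le L+\min\{u,v\},
\]
where the last inequality is \eqref{star}.

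Suppose $r\in N\cap\ker\pi$ is nonzero, of degree less than $L+\min\{u,v\}$. Then $\theta(\init(r))$ is nonzero and homogeneous, and vanishes at $U=V=1$ by \eqref{lead}. So it is divisible by $U^{L/u}-V^{L/v}$, and by the bound on the degree it is a scalar multiple of this binomial. Thus all such $r$ have degree $L$, with proportional initial forms. Cancelling initial forms shows that any two such $r$ are proportional. So we may write $r_j=\lambda_jr$, with $\lambda_j\in\K$ and $r\in N$.

Among the vectors $C=(C_1,\ldots,C_4)^t$ with $\init(C_j)=c_j$ for each $j$, choose one for which $W=\sum C_jS_j$ has least degree. Since $Bc=0$, we have $\deg W<7u+2v$. If $W\ne0$ and $f\cdot\init(W)=0$, then by Lemma~\ref{res} we can write $\init(W)=\sum h_js_j$, with $h_j$ homogeneous and $\deg h_j<\deg c_j$. Replacing $C_j$ by $C_j-h_j$ would lower $\deg W$. Therefore
\begin{equation}\label{alt}
\mbox{either }W=0,\quad\mbox{or }FW\ne0\mbox{ and }\init(FW)=f\cdot\init(W)\in J.
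\end{equation}
On the other hand,
\[
FW=\Big(\sum\lambda_jC_j\Big)\,r.
\]
If some $r_j\ne0$, then both factors are nonzero. The initial form of the first is a $\K$-linear combination of the variables, so the initial forms of both factors are nonzero elements of $N$. As $J$ is prime, $FW\neq 0$ and $\init(FW)\notin J$, contradicting \eqref{alt}. So all the $r_j$ vanish, which says $FS=0$. Then $FW=0$, and \eqref{alt} gives $SC=W=0$.

Finally, the $\K$-algebra endomorphism $\sigma$ of $P$ with $\sigma(c)=C$ changes each variable by terms of lower degree. It is therefore an automorphism which preserves initial forms. Replace $F$, $S$, $\pi$ by $\sigma^{-1}(F)$, $\sigma^{-1}(S)$, $\pi\circ\sigma$.
\end{proof}

In $\K[U,V]$, multiplication by $U$ carries the images of $x,y,a,b$ to the images of $y,xa,b,a^2$. The second lemma shows that this relation survives on the curve. The step $F_i\in\m^2$ in its proof is a special case of an observation made in \cite{ES}.

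\begin{lem}\label{minors}
With $\pi$ as in Lemma~\ref{lift}, there are $G_1,\ldots,G_4\in\m$, with initial forms $y,\ xa,\ b,\ a^2$, such that the $2\times2$ minors of
\[
\begin{bmatrix} x&y&a&b\\ G_1&G_2&G_3&G_4\end{bmatrix}
\]
lie in $\ker\pi$.
\end{lem}

\begin{proof}
We work in the exterior algebra over $P$ on $e_1,\ldots,e_4$, whose degrees are the negatives of those of $x,y,a,b$. Write $e_{ij}=e_i\wedge e_j$, and so on, and put
\[
\gamma=xe_1+ye_2+ae_3+be_4,\qquad \eta=ye_1+xae_2+be_3+a^2e_4,
\]
\[
\omega_1=e_{12},\qquad \omega_2=e_{13}-ae_{24},\qquad \omega_3=e_{14}-e_{23},\qquad \omega_4=e_{34}.
\]
These are homogeneous, with $\deg\gamma=0$, $\deg\eta=u$ and $\deg\omega_i=u-\deg f_i$. Identify row vectors with $3$-forms by means of the basis $e_{123},e_{124},e_{134},e_{234}$. Expanding, we find that $\gamma\wedge\omega_i$ is the $i$th row of $B$, that $\gamma\wedge\beta=-(\beta c)\,e_{1234}$ for any row $\beta$, and that
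\[
\gamma\wedge\eta=-\sum f_i\,\omega_i.
\]

Let $\beta_i$ be the $i$th row of $S$, so that $\init(\beta_i)=\gamma\wedge\omega_i$. Since $Sc=0$, we have $\gamma\wedge\beta_i=0$. The Koszul complex defined by $\gamma$ is graded, and is exact at the $2$-forms and the $3$-forms. Applying this to each homogeneous component of $\beta_i$ gives
\[
\beta_i=\gamma\wedge\Omega_i,\qquad\mbox{with }\init(\Omega_i)=\omega_i.
\]
Now $FS=0$ says that $\gamma\wedge\sum F_i\Omega_i=0$. So in the same way
\[
-\sum F_i\,\Omega_i=\gamma\wedge G,\qquad\mbox{with }G=\sum G_je_j\mbox{ and }\init(G)=\eta.
\]
The coefficients of $\gamma\wedge G$ are the minors in the statement, so these minors lie in $(F_1,\ldots,F_4)\subseteq\ker\pi$.

It remains to show that $G_j\in\m$. The matrix $S$ has rank three, because $Sc=0$ and one of its $3\times 3$ minors has initial form $xf_1$. The entries of $c$ have no common factor, and neither do those of $F$, as the $f_i$ have none. Since $Sc=0$ and $FS=0$, the adjugate of $S$ is $\varepsilon\, cF$ for some $\varepsilon\in P$. The minor just mentioned shows that $\varepsilon=\pm1$. All entries of $S$ lie in $\m$, since $\beta_i=\gamma\wedge\Omega_i$. Hence $xF_i\in\m^3$, and so $F_i\in\m^2$ for all $i$. Thus the $2\times 2$ minors lie in $\m^2$, which forces the constant term of each $G_j$ to vanish.
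\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Consider the rational function $w=\pi(G_1)/\pi(x)$ on $X$. Since $\init(G_1)=y$, it has a pole of order exactly $(u+v)-v=u$ at $p$. Let ${\mathfrak a}$ be the nonzero ideal of $A$ generated by $\pi(x),\pi(y),\pi(a),\pi(b)$. By Lemma~\ref{minors}, multiplication by $w$ sends these generators to $\pi(G_1),\ldots,\pi(G_4)$, which lie in ${\mathfrak a}$. So $w{\mathfrak a}\subseteq{\mathfrak a}$, and $w$ is integral over $A$. Since $X$ is smooth, $w\in A$, and therefore $u\in H$.

As $u<M$, it follows that $u\in\Lambda(u,v)$, which means that $v$ divides $u$. But then the left side of \eqref{star} is $u+v$, a contradiction.
\end{proof}

\section{Gorenstein codimension four}
A standard way to get one symmetric semigroup from another is to remove a minimal generator and insert its mirror image among the gaps. We apply this to $\langle u,v\rangle$.

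\begin{exm}
The semigroup $\langle 5,11\rangle$ has largest gap $39$. Exchanging $5$ for $39-5=34$ gives
\[
\langle 10,11,15,16,34\rangle=\{0,10,11,15,16,20,21,22,25,26,27\}\cup\{30,\ldots,38\}\cup\{n\mid n\ge40\},
\]
which is symmetric of genus $20$. Inequality \eqref{star} reads $60\ge 47$, and $M(5,11)=32\le 34$. So this semigroup is not Weierstrass.
\end{exm}

\begin{thm}\label{sym}
Let $u,v\ge2$ be coprime, with
\[
(u-3)(v-4)\ge 12\qquad\mbox{and}\qquad (u-1)(v-8)\ge 8.
\]
Then
\[
H(u,v)=\langle v,\ u+v,\ 2u,\ 3u,\ uv-2u-v\rangle
\]
is symmetric of genus $(u-1)(v-1)/2$, has five minimal generators, and is not Weierstrass.
\end{thm}

\begin{proof}
Let $\varphi=uv-u-v$ and $t=\varphi-u$. The two hypotheses say that $t\ge 2u+2v$ and $t\ge 6u$, so $t\ge M(u,v)$.

If $n\in\Lambda(u,v)$ is nonzero, then $\varphi-(t+n)=u-n$ is not in $\langle u,v\rangle$, because $u$ is a minimal generator. By symmetry $t+n\in\langle u,v\rangle$, so $t+n\in\Lambda(u,v)$. Also $2t>\varphi$, so $2t\in\Lambda(u,v)$. Hence
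\[
H(u,v)=\Lambda(u,v)\cup\{t\}=\big(\langle u,v\rangle\setminus\{u\}\big)\cup\{\varphi-u\},
\]
which is symmetric with largest gap $\varphi$.

Since $t\ge M(u,v)\ge\max\{4u+v,\,6u\}$, we have
\[
uv=t+2u+v\ \ge\ \max\{6u+2v,\ 8u+v\}.
\]
So \eqref{star} holds, and Theorem~\ref{criterion} shows that $H(u,v)$ is not Weierstrass. An integer less than $uv$ has at most one expression $iu+jv$ with $i,j \in \N$. It follows that none of the four generators of $\Lambda(u,v)$ is redundant. The fifth generator $t$ is larger than these and is not in $\Lambda(u,v)$.
\end{proof}

\section{Symmetric semigroups of higher codimension and genus}
Both sides of \eqref{star}, as well as $M(u,v)$, are homogeneous of degree one in $(u,v)$. So Theorem~\ref{criterion} combines well with doubling.

\subsection{Number of generators}
Doubling lets us add generators one at a time.

\begin{cor}
Over ${\mathbb C}$, every symmetric numerical semigroup with $e$ minimal generators is Weierstrass if and only if $e\le4$.
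\end{cor}

\begin{proof}
The case $e\le4$ was recalled in \S1. Suppose $H$ is symmetric with largest gap $\varphi$, has $e$ minimal generators, and satisfies the hypotheses of Theorem~\ref{criterion} for $(u,v)$. For $e=5$ such an $H$ is given by Theorem~\ref{sym}. Choose an odd $n\in H$ which exceeds $2M(u,v)$ and twice each minimal generator of $H$, and let $H'=\{2h \mid h\in H\}+n\N$.

Every integer can be written uniquely as $2h+\epsilon n$ with $h\in\Z$ and $\epsilon\in\{0,1\}$, and it lies in $H'$ exactly when $h\in H$. So $H'$ is symmetric, with largest gap $2\varphi+n$. It has $e+1$ minimal generators, and satisfies the hypotheses of Theorem~\ref{criterion} for $(2u,2v)$. The result follows by induction.
\end{proof}

\subsection{Genus}
For large genus we use the semigroups of St\"ohr and Torres \cite{T}. Theorem~\ref{criterion} applies to them well below the range in which \cite{T} forces the curve to be a double cover.

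\begin{cor}\label{symgenus}
There is a symmetric non-Weierstrass semigroup of genus $g$ for every $g\ge 20$ which is not in the set
\[
\{21,\ 23,\ 28,\ 29,\ 31,\ 37,\ 38,\ 41,\ 43,\ 47\}.
\]
\end{cor}

\begin{proof}
For $g<50$, apply Theorem~\ref{sym} to the pairs in Table~\ref{pairs}. For $g\ge50$, let $\Gamma=\Lambda(4,9)=\langle 8,9,12,13\rangle$, whose largest gap is $23$, and put
\[
H=\{2h\mid h\in\Gamma\}\ \cup\ \{2g-1-2h\mid h\in\Z\setminus\Gamma\}.
\]
The even elements of $H$ form $\Lambda(8,18)$, and the least odd element is $2g-47\ge53$. The sum of an even and an odd element of $H$ lies in $H$ because $\Gamma$ is closed under addition. The sum of two odd elements is an even number greater than $46$, so it also lies in $H$. Thus $H$ is a semigroup, and by construction it is symmetric with largest gap $2g-1$. For $(u,v)=(8,18)$, inequality \eqref{star} reads $80\ge76$, and $M(8,18)=52$. So Theorem~\ref{criterion} applies.
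\end{proof}

\begin{table}[ht]
\[
\begin{array}{c|l|l}
u & v & \mbox{genus of }H(u,v)\\ \hline
4 & 19,\ 23,\ 27,\ 31,\ 33 & 27,\ 33,\ 39,\ 45,\ 48\\
5 & 11,\ 12,\ 13,\ 14,\ 16,\ 17 & 20,\ 22,\ 24,\ 26,\ 30,\ 32\\
5 & 18,\ 19,\ 21,\ 22,\ 23,\ 24 & 34,\ 36,\ 40,\ 42,\ 44,\ 46\\
6 & 11 & 25\\
8 & 11,\ 15 & 35,\ 49
\end{array}
\]
\caption{\textsf{Symmetric non-Weierstrass semigroups with five generators and genus below $50$.}}\label{pairs}
\end{table}

\noindent{\bf Remarks and Open Questions}:
\begin{enumerate}
\item We have not determined the least genus of a symmetric non-Weierstrass semigroup. By \cite{ES} and Theorem~\ref{sym}, it is at least $13$ and at most $20$.
\item Do the ten genera omitted from Corollary~\ref{symgenus} occur? The symmetric semigroup $\langle 8,12,15,19,37\rangle$ has genus $21$, and just misses our criterion, since $M(4,15)=38$.
\item By \cite{P}, Theorem~\ref{sym} gives Gorenstein monomial curves in ${\mathbb A}^5$ with no smoothing of negative weight. Our argument says nothing about their other deformations. Are these curves smoothable?
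\item Which other non-normal toric varieties give a criterion like Theorem~\ref{criterion}?
\end{enumerate}

\end{document}
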